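# Big Picard Theorem for Ramified Covers of Abelian Varieties and Non-archimedean Ax–Lindemann Theorem in Every Characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the essential singularities of rigid analytic curves in varieties of maximal Albanese dimension, over a non-archimedean field of any characteristic. The Zariski closure of such a curve is swept out by an abelian variety with bad reduction. Wild and inseparable ramification are allowed. For varieties finite over an abelian variety, it follows that Brody, Picard and Borel hyperbolicity are all equivalent to one algebraic condition. In characteristic zero we obtain the non-archimedean Green–Griffiths–Lang conjecture in maximal Albanese dimension. We also deduce an Ax–Lindemann theorem for every abelian variety, whatever its reduction.

## 1. Introduction

By the theorem of Bloch and Ochiai, an entire curve in a complex abelian variety is Zariski dense in a translate of an abelian subvariety. Passing from subvarieties to ramified covers is much harder, because a cover carries no group action. This step was made by Noguchi, Winkelmann and Yamanoi [NWY07] and completed by Yamanoi [Yam15].

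**Degeneracy Theorem.** *Let $X$ be a smooth complex projective variety of general type with a generically finite morphism to an abelian variety. Then all nonconstant entire curves in $X$, and all images of nonconstant rational maps from abelian varieties, lie in one proper algebraic subset.*

Here and below, "generically finite" and "separable" refer to the morphism onto its image. The theorem is a case of the Green–Griffiths–Lang conjecture; see [GHX26] for the recent solution for complex surfaces.

The non-archimedean theory began with Cherry [Che94], who showed that analytic maps from the affine line to an abelian variety are constant. Javanpeykar and Vezzani [JV21] conjectured that, in characteristic zero, a proper variety receiving no nonconstant morphism from a connected algebraic group receives no such analytic map either. Morrow [Mor21] treated subvarieties of semi-abelian varieties. Huynh, Sun and Xie [HSX20] used jet differentials to prove pseudo-Borel hyperbolicity for subvarieties of general type of abelian varieties, and an Ax–Lindemann theorem for totally degenerate abelian varieties. These last two works concern subvarieties and assume characteristic zero. We remove both restrictions for abelian varieties.

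Throughout, $K$ is an algebraically closed field of characteristic $p\ge 0$, complete for a nontrivial non-archimedean absolute value. Varieties are integral. We write $\mathbb D^*=\{0<|z|\le r\}$. An *essential singularity* in a proper variety $X$ is an analytic map $\mathbb D^*\to X^{\rm an}$ that does not extend over $0$. An abelian variety is *purely degenerate* if none of its simple isogeny factors has good reduction.

**Theorem 1.1 (Big Picard Theorem for covers).** *Let $a:Z\to A$ be a generically finite morphism from a proper variety to an abelian variety. Let $f$ be an essential singularity in $Z$ with Zariski dense image. Then there is a nonzero purely degenerate abelian subvariety $B\subset A$ with the following properties.*

1. *The image $a(Z)$ is invariant under $B$, and the induced map $\mathbb D^*\to (A/B)^{\rm an}$ extends over $0$.*
2. *There are a normal projective variety $W$, a morphism $\gamma:W\to A$, an integer $n\geq1$ and a dominant, generically finite rational map $\varphi:B\times W\dashrightarrow Z$ such that $a(\varphi(b,w))=nb+\gamma(w)$.*
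3. *If $a$ is separable, then no smooth proper model of $Z$ is of general type.*

Near the puncture, $a\circ f$ is the sum of an analytic one-parameter subgroup and a map that extends. Theorem 1.1 thereby reduces to a statement about theta functions, in the spirit of Ritt's theorem on exponential polynomials [Rit29]. Let $\mathcal K$ be the field of germs of meromorphic functions at $0$. Let $\mathcal M\supset\mathcal K$ be the field of germs of meromorphic functions on punctured discs.

**Theorem 1.2.** *Let $\nu:\mathbb G_m^{\rm an}\to B^{\rm an}$ be an analytic homomorphism with Zariski dense image in a nonzero abelian variety. Then $\nu$ embeds the function field $\mathcal K(B)$ in $\mathcal M$. Every finite separable extension of $\mathcal K(B)$ inside $\mathcal M$ is unramified over $B_{\mathcal K}$.*

The plan of the proof is that of [Yam04, NWY07]: a curve that lifts to a cover meets the ramification divisor rarely, and this contradicts the positivity of that divisor. In characteristic $p$ both steps need different arguments. A dense one-parameter subgroup can be tangent to a divisor at every intersection point, and a transversal arc can lift through a wildly ramified divisor. We handle this with Hasse derivatives at a generic intersection point. Moreover, the cover need not have a known resolution, so the results of Kawamata [Kaw81] and of Hacon, Patakfalvi and Zhang [HPZ19] do not apply. We prove the positivity we need directly.

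For the first application, let $a:X\to A$ be generically finite, with $X$ proper. Let $\mathrm{Sp}(X)$ be the Zariski closure of the union of

- the positive-dimensional components of the fibres of $a$, and
- the images of nonconstant rational maps from simple abelian varieties with bad reduction.

**Theorem 1.3 (Hyperbolicity).**

1. *Every essential singularity in $X$ has image in $\mathrm{Sp}(X)$. For every variety $S$, every analytic map $S^{\rm an}\to X^{\rm an}$ with image not contained in $\mathrm{Sp}(X)$ is algebraic.*
2. *If $p=0$ and $X$ is smooth, projective and of general type, then $\mathrm{Sp}(X)\ne X$.*
3. *If $a$ is finite, the following are equivalent:*
   - *(a) every analytic map $\mathbb G_m^{\rm an}\to X^{\rm an}$ is constant;*
   - *(b) $X$ has no essential singularity;*
   - *(c) every analytic map from a variety to $X$ is algebraic;*
   - *(d) every morphism to $X$ from a simple abelian variety with bad reduction is constant.*

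In particular, the conjecture of Javanpeykar and Vezzani holds for varieties finite over an abelian variety, in every characteristic.

For the second application, let $u:G^{\rm an}\to A^{\rm an}$ be the Raynaud uniformization (§2.2). Let $A_{\rm good}$ be the largest abelian subvariety of $A$ with good reduction.

**Theorem 1.4 (Non-archimedean Ax–Lindemann).** *Let $V\subset G$ be an algebraic subvariety. Then the Zariski closure of $u(V^{\rm an})$ is $B+W$, where $B$ is an abelian subvariety of $A$ and $W$ is a closed subset of a translate of $A_{\rm good}$.*

For totally degenerate $A$ one has $A_{\rm good}=0$, and for $p=0$ this is the theorem of [HSX20]. In characteristic zero such statements are also accessible by Ax's method [Ax72].

We do not prove the Green–Griffiths–Lang conjecture for arbitrary varieties of general type. For $p>0$, Theorem 1.1(3) gives the algebraic degeneracy of each essential singularity in a separable cover of general type, but we do not prove that $\mathrm{Sp}(X)\neq X$.

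Section 2 fixes notation and describes punctured discs in abelian varieties. Section 3 contains the jet estimates. Section 4, which is purely algebraic, proves the positivity of ramification. The theorems are proved in Section 5.

## 2. Non-archimedean Nevanlinna theory and uniformization

### 2.1. Functions near a puncture

Let $\mathcal O\subset\mathcal K$ be the discrete valuation ring of analytic germs at $0$. A bounded analytic function on $\mathbb D^*$ extends over $0$. Hence an element of $\mathcal M$ integral over $\mathcal O$ lies in $\mathcal O$, and $\mathcal K$ is algebraically closed in $\mathcal M$.

Write $|\cdot|_t$ for the Gauss norm of radius $e^{-t}$. The *counting function* of a divisor $D=\sum n_z[z]$ on $\mathbb D^*$ is
$$N(t,D)=\sum_z n_z\log^+(|z|e^t).$$
Shrinking the disc changes it by $O(t)$. Discrete sets are regarded as reduced divisors. Jensen's formula gives
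$$N(t,\operatorname{div}y)=\log|y|_t+O(t)\qquad(0\neq y\in\mathcal M).\tag{2.1}$$

The Hasse derivatives on $\mathcal M$ are defined by $y(z+\tau)=\sum_i(\partial_iy)(z)\tau^i$. If $p>0$ and $q$ is a power of $p$, every $y\in\mathcal M$ can be written as
$$y=\sum_{j<q}z^jy_j,\qquad \partial_1y_j=\dots=\partial_{q-1}y_j=0.\tag{2.2}$$
To see this, choose a $q$-th power as denominator and split the Laurent series of the numerator. Solving a triangular system shows that each $y_j$ is a $K[z]$-linear combination of $y,\partial_1y,\dots,\partial_{q-1}y$.

### 2.2. Uniformization

For every abelian variety $A$ over $K$ there is an extension
$$1\to T\to G\to A_0\to0,$$
where $T$ is a torus and $A_0$ has good reduction, together with an analytic homomorphism $u:G^{\rm an}\to A^{\rm an}$. The map $u$ is a local isomorphism and is the universal covering of the Berkovich space $A^{\rm an}$; see [BL91] and [Ber90, §6.5]. The dimension of $T$ is invariant under isogeny and additive in products. It vanishes exactly when $A$ has good reduction.

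A homomorphism $\nu:\mathbb G_m^{\rm an}\to A^{\rm an}$ that extends over $0$ is trivial: put $z=0$ in $\nu(cz)=\nu(c)+\nu(z)$. The next lemma is a local form of arguments in [Che94, Mor21].

**Lemma 2.1.** *Every analytic map $\mathbb D^*\to A^{\rm an}$ is, near $0$, of the form $\nu+h$, where $\nu:\mathbb G_m^{\rm an}\to A^{\rm an}$ is a homomorphism and $h\in A(\mathcal O)$. The Zariski closure of the image of $\nu$ is a purely degenerate abelian subvariety.*

*Proof.* Suppose first that $A$ has good reduction. On each closed subannulus, the map extends to a formal model whose special fibre is connected and has rational components. Such a fibre maps to one point of the reduction of $A$. So the whole image lies in one residue class, which is an open unit polydisc, and the map extends over $0$.

In general, lift the map to $G^{\rm an}$, using that $\mathbb D^*$ is simply connected. Its projection to $A_0$ extends over $0$, and the $T$-torsor $G\to A_0$ becomes trivial over the disc. So the lift is the product of an element of $G(\mathcal O)$ and a map $\mathbb D^*\to T^{\rm an}$.

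A nowhere vanishing function on $\mathbb D^*$ has the same dominant monomial $cz^n$ at every radius. It therefore has no terms of lower degree, and is $z^n$ times a unit of $\mathcal O$. This gives the decomposition. Finally, the composite of $\nu$ with any good reduction quotient of its Zariski closure extends over $0$, so it is trivial. ∎

### 2.3. Covers

A *cover* of a smooth variety $Y$ is the normalization of $Y$ in a finite product of finite separable extensions of its function field. By purity, its branch locus is a divisor.

After normalization, being ramified at a point of codimension one is unaffected by étale base change, by purely inseparable base change, and by extension of the ground field. The inseparable case is the topological invariance of étale covers. We use two consequences.

- The branch divisor of the normalized pullback of a cover by an isogeny is the reduced preimage of the branch divisor.
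- Suppose the cover is irreducible and $Y$ is geometrically irreducible. If one component becomes étale after extending the ground field and normalizing, then the cover is étale. Indeed, its geometric components are conjugate.

## 3. Jets along a one-parameter subgroup

Let $\nu$ and $B$ be as in Theorem 1.2, and put $g=\dim B$. Objects of finite type over $\mathcal K$ are defined over the ring of analytic functions on a small disc, with $z$ inverted. We choose such models without further mention. Statements about points $z\in K^\times$ are meant for small $|z|$.

### 3.1. A zero estimate

There are translation invariant differential operators $D_k$ on $B$ such that, for a local regular function $\phi$,
$$\phi\big(b+\nu(1+\tau)\big)=\sum_{k\ge0}(D_k\phi)(b)\,\tau^k.\tag{3.1}$$

Fix a symmetric very ample line bundle $L$ and a basis $x_0,x_1,\dots$ of its sections. The affinoids $V_i=\{|x_j|\le|x_i|\text{ for all }j\}$ cover $B^{\rm an}$. For a section $s$ of $L^m$, put $\|s\|=|s/x_i^m|$ on $V_i$, and $s_{i,k}=D_k(s/x_i^m)$.

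By compactness, the series (3.1) for $x_j/x_i$ converges on $V_i\times\{|\tau|\le\rho\}$ for small $\rho\in|K^\times|$. After decreasing $\rho<1$ it is bounded by $1$, so translation by $\nu(1+\tau)$ preserves each $V_i$. We fix this $\rho$. The discs $\{z_0(1+\tau):|\tau|\le\rho\}$ partition $K^\times$, and we call them *cells*.

Let $0\ne s\in H^0(B,L^m)$. The functions $s_{i,k}$, $k\geq0$, have no common zero $b\in V_i(K)$, since otherwise $s$ would vanish on the dense set $b+\nu(K^\times)$. So they generate the unit ideal of $\mathcal O(V_i)$. Hence there are $\delta>0$ and $l$ such that
$$\max_k|s_{i,k}(b)|\rho^k\ \ge\ \delta\ >\ \sup_{k>l}|s_{i,k}(b)|\rho^k\qquad(b\in V_i).\tag{3.2}$$

**Proposition 3.1.** *Let $0\neq s\in H^0(B,L^m)\otimes\mathcal K$. Then $s\circ\nu\not\equiv0$ and $\log\|s\circ\nu\|_t=O(t)$. The number of zeros of $s\circ\nu$ in a cell, counted with multiplicity, is bounded. If $s$ has constant coefficients, then $\log\|s\circ\nu\|_t=O(1)$.*

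*Proof.* Multiplying by a power of $z$, write $s=s^0+zs^1$, where $s^0\ne0$ has coefficients in $K$ and $s^1$ has coefficients in $\mathcal O$. Take $\delta$ and $l$ for $s^0$.

Suppose $\nu(z_0)\in V_i$. On the cell of $z_0$, the power series in $\tau$ attached to $s/x_i^m$ and $s^0/x_i^m$ differ by $O(|z_0|)$ in supremum norm. By (3.2), for small $z_0$ the first has norm at least $\delta$ and at most $l$ zeros.

For $e^{-t}\in|K^\times|$, the function $\|s\circ\nu\|$ is constant, equal to its Gauss value, on all but finitely many residue classes of the circle $|z|=e^{-t}$. Each class contains cells, so the Gauss value is at least $\delta$. It is also bounded above. Continuity extends these bounds to all large $t$. ∎

In particular $\nu$ embeds $\mathcal K(B)$ in $\mathcal M$.

**Lemma 3.2.** *Let $H=\operatorname{div}x_0$. Then $N(t,\nu^*H)\asymp t^2$. For every $D\in|L^m|$ one has $N(t,\nu^*D)=mN(t,\nu^*H)+O(t)$.*

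*Proof.* The second assertion follows from (2.1) and Proposition 3.1.

Put $N(t)=N(t,\nu^*H)$, computed on the unit disc. Since $2\nu(z)=\nu(z^2)$ and $[2]^*L\simeq L^4$, we get
$$N(2t)=4N(t)+O(t).$$
Thus $4^{-j}N(2^j)=\lambda+O(2^{-j})$ for some $\lambda\ge0$.

If $\lambda=0$, then $\nu^*H$ is empty near $0$. The functions $(x_j/x_0)\circ\nu$ are then analytic and bounded there, so $\nu$ extends over $0$, which is impossible. Hence $\lambda>0$, and we conclude because $N$ is increasing. ∎

### 3.2. Subvarieties of codimension two

The auxiliary section in the next proof comes from Yamanoi's argument [Yam04].

**Proposition 3.3.** *Let $Q\subset B_{\mathcal K}$ be closed of codimension at least two, and let $\Sigma=\{z:\nu(z)\in Q_z\}$. Then $N(t,\Sigma)=o(t^2)$.*

*Proof.* We may assume $Q\neq\varnothing$. Since $Q$ lies in a divisor, Proposition 3.1 bounds the number of points of $\Sigma$ in a cell by some $l_0$.

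Let $Q_0\subset B$ be the reduced special fibre of the closure of $Q$ over $\mathcal O$. Then $\dim Q_0\le g-2$. We look for $0\ne\sigma\in H^0(B,L^m)$ such that all $\sigma_{i,k}$ with $k<l$ vanish on $Q_0$. Once this holds in orders below $k$, the functions $\sigma_{i,k}$ glue to a section of $L^m|_{Q_0}$. So there are at most
$$l\cdot h^0(Q_0,L^m)=O(lm^{g-2})$$
linear conditions. As $h^0(B,L^m)=m^gh^0(B,L)$, we can take $l=\lfloor cm^2\rfloor$ with $c>0$ independent of $m$.

By the Nullstellensatz, for $k<l$ a power of $\sigma_{i,k}$ lies in the ideal generated by $z$ and the equations of the closure of $Q$. Hence $\sigma_{i,k}(\nu(z_0))\to0$ as $z_0\to0$ in $\Sigma\cap\nu^{-1}(V_i)$. By (3.2), the dominant terms of $\sigma\circ\nu$ on the cell of $z_0$ then have degree at least $l$. So this cell contains at least $l$ zeros of $\sigma\circ\nu$.

All points of a cell have the same absolute value. Lemma 3.2 therefore gives
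$$N(t,\Sigma)\le\frac{l_0\,m}{l}\,N(t,\nu^*H)+O(t).$$
Since $m/l\to0$ as $m\to\infty$, the proposition follows. ∎

### 3.3. Intersections with the ramification divisor

Let $F\subset\mathcal M$ be a finite separable extension of $\mathcal K(B)$, and let $a:X\to B_{\mathcal K}$ be the corresponding cover. A meromorphic function integral over analytic functions is analytic. So the inclusion $F\subset\mathcal M$ defines an analytic lift $z\mapsto f(z)\in X_z$ of $\nu$.

**Proposition 3.4.** *Let $E\subset X$ be a prime divisor at whose generic point $a$ is not étale. Then there is a closed subset $E'\subsetneq E$ such that $f^{-1}(E)=f^{-1}(E')$ near $0$.*

*Proof.* Suppose not. Then the sets
$$\{z:\ 0<|z|<\varepsilon,\ f(z)\in E\setminus E'\}\qquad(\varepsilon>0,\ E'\subsetneq E\text{ closed})$$
belong to a common ultrafilter. Let $\kappa$ be the corresponding ultrapower of $K$, which is algebraically closed. Taylor expansion at these points gives a local homomorphism
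$$\iota:\mathcal O_{X,E}\longrightarrow\kappa[[\tau]],\qquad y\longmapsto\sum_i\big[(\partial_iy)(z)\big]_z\,\tau^i.$$

Let $R=\mathcal O_{X,E}\cap\mathcal K(B)$, with uniformizer $\varpi$ and residue field $\kappa_0\subset\kappa$. The zeros of $\varpi$ have bounded multiplicity by Proposition 3.1. Hence $\iota(\varpi)$ has finite order $q\ge1$. So $\iota$ is injective, and it embeds the completions $\widehat F_0\subset\widehat F$ of $\mathcal K(B)\subset F$ in $\kappa((\tau))$.

Since $\nu(z+\tau)=\nu(z)+\nu(1+\tau/z)$, formula (3.1) shows that every $\partial_i$ preserves $R$. Therefore $\iota(R)\subset\kappa_0[[\tau]]$.

*Step 1: $\kappa_0((\tau))$ is purely inseparable over $\widehat F_0$.*

For $0<i<q$, the series $\iota(\partial_i\varpi)$ has no constant term. So $\partial_i\varpi\in\varpi R$, and this series has order at least $q$. Its coefficient of $\tau^{q-i}$ shows that $\binom qi=0$ in $K$. Thus either $q=1$, or $p>0$ and $q$ is a power of $p$.

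Let $R'\subset R$ be the subring killed by $\partial_1,\dots,\partial_{q-1}$, and let $\kappa'$ be its image in $\kappa_0$. The ring $R'$ contains $R^q$ and is stable under all $\partial_i$. Hence $\kappa'$ is a field containing $\kappa_0^q$, and $\iota(R')\subset\kappa'[[\tau^q]]$.

The components of $\varpi$ in (2.2) lie in $R'\cap\varpi R$, so one of them is a uniformizer of $R$. Its image under $\iota$ has order $q$. Successive approximation now shows that $\iota(R')$ is dense in $\kappa'[[\tau^q]]$. So $\widehat F_0$ contains $\kappa_0((\tau))^q$.

*Step 2: $\widehat F$ is unramified over $\widehat F_0$.*

Write $\widehat F=\widehat F_0(y)$ with $y$ separable, and let $\bar\kappa_0$ be the algebraic closure of $\kappa_0$ in $\kappa$. The finite extension of $\bar\kappa_0((\tau))$ generated by $y$ lies in $\kappa((\tau))$. It has ramification index one and residue degree one, so it is trivial.

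Truncate the series $y$ at a high order. Krasner's lemma then gives $y\in\kappa_1((\tau))$ for a finite extension $\kappa_1/\kappa_0$. Let $\kappa_2$ be the separable closure of $\kappa_0$ in $\kappa_1$. By Hensel's lemma, $\kappa_2((\tau))$ contains the unramified extension $\widehat F_2$ of $\widehat F_0$ with residue field $\kappa_2$, and
$$\kappa_2((\tau))=\widehat F_2\cdot\kappa_0((\tau)).$$
By Step 1, $\kappa_1((\tau))$ is purely inseparable over $\widehat F_2$. Since $y$ is separable, $y\in\widehat F_2$.

Thus $a$ is étale at the generic point of $E$, a contradiction. ∎

## 4. Positivity of the ramification divisor

In this section $k$ is an algebraically closed field of characteristic $p\ge0$, and $B$ is an abelian variety of dimension $g$ over $k$.

**Proposition 4.1.** *Let $a:X\to B$ be an irreducible cover that is not étale, and let $U\subset X$ be its étale locus. Then there is a quotient $\pi:B\to C$ by an abelian subvariety, with $C\ne0$, such that*
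$$H^0\big(U,\,a^*\mathcal O_B(H-\pi^*\Theta)\big)\neq0$$
*for every ample divisor $H$ on $B$ and every divisor $\Theta$ on $C$.*

For any cover $a:X\to B$, put $\mathcal W_X=\mathcal Hom(a_*\mathcal O_X,\mathcal O_B)$. Fix a nonzero invariant top form $\omega$ on $B$. The trace identifies $\mathcal W_X$ with the sheaf of rational functions $y$ such that $y\,a^*\omega$ is regular on the smooth locus of $X$. Its sections are regular on the étale locus. The set
$$V(X)=\{\alpha\in\operatorname{Pic}^0(B):H^0(B,\mathcal W_X\otimes\alpha)\ne0\}$$
is closed by semicontinuity.

### 4.1. A bound for the branch divisor

The recursion below is the one in Christol's theorem on algebraic power series [Chr79].

**Lemma 4.2.** *Suppose $p>0$, and fix a polarization of $B$. There is a divisor $D$ on $B$ such that, for every cover $X\to B$, the degree of the reduced branch divisor is bounded in terms of $B$ and $h^0(B,\mathcal W_X(D))$.*

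*Proof.* Write the Cartier operator as $y\omega\mapsto c(y)\omega$. It is additive, satisfies $c(x^py)=xc(y)$, and commutes with separable extensions. It preserves regular top forms on smooth varieties.

Choose bases $(\eta_j)$ and $(\theta_j)$ of $k(B)$ over $k(B)^p$ that are dual for the pairing $(x,y)\mapsto c(xy)^p$. By separability,
$$y=\sum_j\theta_j\,c(\eta_jy)^p\qquad(y\in k(X)).\tag{4.1}$$
Let $H_0$ be an effective ample divisor bounding the poles of all $\eta_j$ and $\theta_j$, and put $\Gamma_m=H^0(B,\mathcal W_X(mH_0))$. The map $y\mapsto c(\eta_jy)$ sends $\Gamma_m$ to $\Gamma_{\lceil(m+1)/p\rceil}$. So it preserves $\Gamma_2$, and it lowers $m$ when $m\geq3$.

The union of the $\Gamma_m$ spans $k(X)$ over $k(B)$. By (4.1), a basis $y_1,\dots,y_N$ of $\Gamma_2$ therefore generates $k(X)$ as a $k(B)$-algebra. It satisfies equations
$$y_i=\sum_{i'}M_{ii'}\,y_{i'}^p,$$
where the entries of $M$ lie in the $k$-span of the $\theta_j$.

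These equations have the identity as Jacobian matrix. So they define an affine étale scheme over $B\setminus H_0$. This scheme is finite over the open set where its fibres have the largest number of geometric points, and $X$ is étale over that set.

For fixed $N$, the matrix $M$ ranges over a finite-dimensional space. The number of points in a fibre is a constructible function of the base point and of $M$. Hence the complements of these open sets form a bounded family. Take $D=2H_0$. ∎

### 4.2. Twists by topologically trivial line bundles

We use the Fourier–Mukai transform as in Hacon's approach to generic vanishing [Hac04].

**Lemma 4.3.** *If $V(X)$ is finite, then $X\to B$ is étale.*

*Proof.* Suppose first that $p>0$, and write $\mathcal W=\mathcal W_X$. Let $\mathcal P$ be the Poincaré bundle on $B\times\widehat B$. Represent $R\mathrm{pr}_{2*}(\mathrm{pr}_1^*\mathcal W\otimes\mathcal P)$ by a complex of vector bundles $F^0\to\dots\to F^g$, and put
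$$\mathcal G=\operatorname{coker}\big((F^1)^\vee\to(F^0)^\vee\big).$$
The fibre of $\mathcal G$ at $\alpha$ is dual to $H^0(\mathcal W\otimes\alpha)$. So $\mathcal G$ has finite length, say $\ell$.

For an ample line bundle $M$ on $\widehat B$, consider the vector bundle $\mathcal E(M)=R^g\mathrm{pr}_{1*}(\mathcal P\otimes \mathrm{pr}_2^*M^{-1})$. The projection formula gives
$$R\Gamma(B,\mathcal W\otimes\mathcal E(M))[-g]\simeq R\Gamma(\widehat B,F^\bullet\otimes M^{-1}).$$
When the numerical class of $M$ is sufficiently positive, Fujita's vanishing theorem and Serre duality give
$$h^0(B,\mathcal W\otimes\mathcal E(M))=h^0(\widehat B,\mathcal G\otimes M)=\ell.\tag{4.2}$$

We recall four facts from [Muk81, §3].

- One has $[n]_*\mathcal E(M)\simeq\mathcal E([n]^*M)$.
- Twisting $\mathcal E(M)$ by an element of $\operatorname{Pic}^0(B)$ replaces $M$ by a translate.
- The pullback of $\mathcal E(M)$ by a suitable isogeny $\widehat B\to B$ is a sum of copies of $M$.
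- For any isogeny $\psi$ onto $B$, the bundle $\psi_*\mathcal O$ is an iterated extension of elements of $\operatorname{Pic}^0(B)$.

Fix $M$, and let $D$ be the divisor of Lemma 4.2 for $\widehat B$. Composing the isogeny in the third fact with multiplication by a large integer, we obtain an isogeny $\psi:\widehat B\to B$ with $\mathcal O(D)\subset\psi^*\mathcal E(M)$.

For $n$ prime to $p$, let $X_n\to\widehat B$ be the normalized pullback of $X$ by $[n]\circ\psi$. Normalization enlarges the algebra and so shrinks its dual. Thus $\mathcal W_{X_n}\subset\psi^*[n]^*\mathcal W$. For large $n$, the facts above and (4.2) yield
$$h^0(\mathcal W_{X_n}(D))\le h^0\big(\mathcal W\otimes[n]_*(\mathcal E(M)\otimes\psi_*\mathcal O)\big)\le\ell\deg\psi.$$

By Lemma 4.2, the branch divisors of the $X_n$ have bounded degree. But the reduced branch divisor of $X_n$ is the pullback of that of $X_1$ by the étale map $[n]$, so its degree is $n^2$ times as large. Hence it is empty, and $X$ is étale.

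If $p=0$, spread out over a finitely generated ring. Suppose the cover is ramified and $V(X)$ is finite. A general closed fibre is again a normal, generically étale, ramified cover, and the formation of $\mathcal W$ commutes with passing to it. Its set $V$ is finite by semicontinuity. This contradicts the case just proved. ∎

### 4.3. Proof of Proposition 4.1

By Lemma 4.3, $V(X)$ contains an irreducible curve. The sum of sufficiently many copies of it, say $e$, is a translate $\alpha_0+\widehat C$ of a nonzero abelian subvariety of $\widehat B$. Let $\pi:B\to C$ be the dual quotient, and put $d=\dim C$.

Let $\mathcal W^e$ be the image of $\mathcal W_X^{\otimes e}$ under multiplication in $k(X)$. The sheaf $\mathcal F=\pi_*(\mathcal W^e\otimes\alpha_0)$ is coherent and torsion free. Multiplying sections shows that $H^0(C,\mathcal F\otimes\beta)\ne0$ for all $\beta\in\operatorname{Pic}^0(C)$.

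We now use the covering trick of Pardini [Par05]. Let $n\neq p$ be a large prime not dividing $\deg a$. Then
$$h^0(C,[n]^*\mathcal F)=\sum_{\beta\in\widehat C[n]}h^0(C,\mathcal F\otimes\beta)\ge n^{2d}.$$
Embed $\mathcal F$ in a sum $\mathcal F'$ of ample line bundles of the same total rank. Let $\Theta_0$ be a general member of a fixed very ample linear system. By Riemann–Roch, $h^0(\Theta_0,[n]^*\mathcal F')=O(n^{2d-2})$. So a nonzero section of $[n]^*\mathcal F$ vanishes at the generic points of $\Theta_0$.

This gives a nonzero section of the pullback of $\alpha_0$ to $U\times_{C,[n]}C$, vanishing over $\Theta_0$. That étale cover of $U$ is connected, because $n\nmid\deg a$. Taking the norm, we obtain a nonzero section $y$ of $a^*\alpha_1$ over $U$, with $\alpha_1\in\operatorname{Pic}^0(B)$. It vanishes over the ample divisor $\Theta_1=[n](\Theta_0)$.

Given $H$ and $\Theta$, choose $j$ such that $j\Theta_1-\Theta$ is linearly equivalent to an effective divisor. The ample bundle $\mathcal O_B(H)\otimes\alpha_1^{-j}$ has a nonzero section. Its product with $y^j$ gives the required section. ∎

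## 5. Proofs of Theorems 1.1–1.4

### 5.1. Algebraic functions of theta functions

*Proof of Theorem 1.2.* The embedding was obtained in §3.1. Let $F$, $X$ and $f$ be as in §3.3. Suppose that the étale locus $U$ is not all of $X$.

Put $\Sigma=f^{-1}(X\setminus U)$. By Proposition 3.4, $f$ sends $\Sigma$ into a closed subset of codimension at least two. Proposition 3.3 gives
$$N(t,\Sigma)=o(t^2).\tag{5.1}$$

Apply Proposition 4.1 to a component of the normalization of $X_{\overline{\mathcal K}}$, which is ramified by §2.3. Abelian subvarieties of $B_{\overline{\mathcal K}}$ are defined over $K$, so the quotient $\pi:B\to C$ is too. Let $\Theta$ be the pullback to $B$ of a member of a symmetric very ample linear system on $C$. By Lemma 3.2, applied to $\nu$ and to $\pi\circ\nu$, we can fix $n$ such that
$$nN(t,\nu^*\Theta)-N(t,\nu^*H)\ge t^2\qquad(t\gg0).\tag{5.2}$$
Proposition 4.1 and flat base change provide $0\ne y\in F$ with
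$$\operatorname{div}y\ge a^*(n\Theta-H)\quad\text{on }U.$$

The function $y$ satisfies a polynomial equation with coefficients in some $H^0(B,L^m)\otimes\mathcal K$. Apply Proposition 3.1 to these coefficients. It shows that $\log|y|_t\le O(t)$, and that the poles of $y\in\mathcal M$ have bounded order. The multiplicities of $\nu^*\Theta$ are bounded as well. So for some constant $c$ we have, near $0$,
$$\operatorname{div}y\ \ge\ n\,\nu^*\Theta-\nu^*H-c\,\Sigma.$$
Now (2.1), (5.1) and (5.2) give $t^2-o(t^2)\le O(t)$, a contradiction. ∎

### 5.2. The Big Picard Theorem

*Proof of Theorem 1.1.* The map $f$ embeds $K(Z)$ in $\mathcal M$. Put $Y=a(Z)$. Write $a\circ f=\nu+h$ as in Lemma 2.1, and let $B$ be the Zariski closure of the image of $\nu$.

If $B=0$, then $K(Y)\subset\mathcal K$, so $K(Z)\subset\mathcal K$ by §2.1. Then $f$ extends, because $Z$ is proper. Hence $B\neq0$.

(1) The composite map to $A/B$ is the image of $h$, so it extends. Let $\overline Y$ be the image of $Y$ in $A/B$, with generic point $\eta$. The point $\operatorname{Spec}\mathcal K\to\overline Y$ defined by $h$ lies over $\eta$, and the fibre of $A$ above it is $h+B_{\mathcal K}$. By Theorem 1.2, $a\circ f$ is a generic point of this fibre. So $Y$ is the full preimage of $\overline Y$.

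(2) Let $F_s$ be the separable closure of $K(Y)$ in $K(Z)$, and let $Z_s$ be the normalization of $Y$ in $F_s$. The compositum $F_s\cdot\mathcal K(B)\subset\mathcal M$ is the function field of a component of the base change of $Z_s$ to $h+B_{\mathcal K}$. It is unramified by Theorem 1.2. By §2.3, $Z_s$ is étale over $Y_\eta$.

Over $k=\overline{K(\overline Y)}$, the fibre $Y_\eta$ becomes a translate $\gamma+B_k$. By the Serre–Lang theorem [Mum70, §18], each of its connected finite étale covers is dominated by $b\mapsto nb+\gamma$ for some $n$. This embeds $F_s$ in $k(B)$.

If $p>0$, then $[p^e]^*k(B)\subset k(B)^{p^e}$. So after multiplying $n$ by a power of $p$, the embedding extends to $K(Z)$. It is defined over a finite extension of $K(\overline Y)$. Take for $W$ a normal projective model of that extension on which $\gamma$ is a morphism.

(3) If $a$ is separable, then $Z_s$ is birational to $Z$. Over a dense smooth open subset $\overline Y^\circ$ of $\overline Y$, the map $Z_s\to Y$ is étale. There $Z_s$ is smooth and proper over $\overline Y^\circ$, with fibres of positive dimension, and its canonical bundle is pulled back from $\overline Y^\circ$.

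Pluricanonical forms on any smooth proper model are regular on this open part of $Z_s$. Their ratios are therefore constant on the connected components of the general fibre. So no such model is of general type. ∎

**Remark 5.1.** Separability is needed in (3). Let $p\ge3$, and let $A$ be a product of two non-isogenous Tate curves. The diagonal cocharacter $\nu$ is Zariski dense. For a sufficiently ample $L$ and a general section $s$ of $L^p$, the surface $w^p=s$ has only rational double points. Its canonical bundle is the pullback of $L^{p-1}$, so it is of general type. Nevertheless $z\mapsto\nu(z^p)$ lifts to it.

### 5.3. Hyperbolicity

Algebraicity can be tested on curves, as in [JV21]. We include the version we need, which is valid in every characteristic.

**Lemma 5.2.** *Let $S$ be a variety, $Z$ a proper variety, and $\psi:S^{\rm an}\to Z^{\rm an}$ an analytic map with Zariski dense image. Suppose there are countably many proper closed subsets $Z_i\subset Z$ such that every essential singularity in $Z$ has image in one of them. Then $\psi$ is algebraic.*

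*Proof.* Choose a finite, generically étale map from an affine open subset of $S$ to $\mathbb A^d$, and a polydisc over which it splits. Since $S^{\rm an}$ is irreducible [Con99], each branch of $\psi$ over this polydisc has Zariski dense image.

Fix an affine open $Z^\circ\subset Z$. By Baire's theorem we may choose the origin in the polydisc so that all its preimages map to $Z^\circ\setminus\bigcup Z_i$. Every component of the preimage of a line through $0$ contains a point over $0$. So $\psi$ has no essential singularity on the normalization of that component, and is algebraic there by GAGA.

Let $v$ be an elementary symmetric function of the branches of $x\circ\psi$, where $x$ is a coordinate on $Z^\circ$. Expand $v=\sum v_j$ in homogeneous polynomials at $0$. On each line through $0$, the function $v$ is rational. By Kronecker's criterion, at each point of $K^d$ the determinants $\det(v_{i+j})_{0\le i,j\le m}$ vanish for all large $m$.

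Since $K$ is uncountable, these determinants vanish identically for all large $m$. Kronecker's criterion over the function field of $\mathbb A^d$ now shows that $v$ is rational.

Thus the Zariski closure $\Gamma$ of the graph of $\psi$ has dimension $d$. The graph is a closed analytic subset of the irreducible space $\Gamma^{\rm an}$, of the same dimension. Hence it equals $\Gamma^{\rm an}$, and $\psi$ is algebraic. ∎

*Proof of Theorem 1.3.* (1) Let $Z$ be the Zariski closure of an essential singularity. If $a|_Z$ is not generically finite, then $Z\subset\mathrm{Sp}(X)$ by definition. Otherwise apply Theorem 1.1(2), and restrict $\varphi$ to general translates of a simple abelian subvariety of $B$. This again gives $Z\subset\mathrm{Sp}(X)$. The second assertion follows from Lemma 5.2.

(2) Define $X$ and $a$ over a countable algebraically closed field $k_0$, and embed $k_0$ in $\mathbb C$. By the Degeneracy Theorem [Yam15], the images of nonconstant rational maps from abelian varieties are not Zariski dense in $X_{\mathbb C}$. Their Zariski closure is invariant under $\mathrm{Aut}(\mathbb C/k_0)$, so it is defined over $k_0$.

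Any such rational map over $K$ is defined over a countable extension of $k_0$, which embeds in $\mathbb C$ over $k_0$. So its image lies in the same closed set. The positive-dimensional components of the fibres of $a$ are not dense either.

(3) As $a$ is finite, every rational map from an abelian variety to $X$ is a morphism. So (d) says that $\mathrm{Sp}(X)=\varnothing$, and it implies (b) by (1). Lemma 5.2 shows that (b) implies (c). Condition (c) implies (a), because algebraic maps $\mathbb G_m\to A$ are constant.

Finally, let $B\to X$ be a nonconstant morphism, with $B$ simple of bad reduction. A nontrivial cocharacter of the Raynaud torus of $B$ has Zariski dense image in $B$. It therefore gives a nonconstant analytic map $\mathbb G_m^{\rm an}\to X^{\rm an}$. So (a) implies (d). ∎

### 5.4. The Ax–Lindemann Theorem

*Proof of Theorem 1.4.* Let $Z$ be the Zariski closure of $u(V^{\rm an})$, and let $B$ be the largest abelian subvariety stabilizing $Z$. Put $A'=A/B$ and $Z'=Z/B$.

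For each of the countably many nonzero abelian subvarieties $B'\subset A'$, the set $\{x:x+B'\subset Z'\}$ is a proper closed subset of $Z'$. By Theorem 1.1(1), every essential singularity in $Z'$ lies in one of these sets. So the induced map $V\to A'$ is algebraic by Lemma 5.2.

Since $G^{\rm an}$ is simply connected, this map lifts to the Raynaud covering $G'^{\rm an}$ of $A'^{\rm an}$. Let $\Gamma$ be the normalization of a curve in $V$. The map $\Gamma\to A'$ extends to the smooth completion $\overline\Gamma$. Its lift extends too, because discs are simply connected. By GAGA we obtain a morphism $\overline\Gamma\to G'$.

The image of this morphism is complete, so it lies in a translate of the largest abelian subvariety of $G'$. That subvariety meets the torus in a finite group, so it has good reduction. Hence $\Gamma$ maps into a translate of $A'_{\rm good}$.

Any two points of $V$ lie on an irreducible curve, so $Z'$ lies in one translate of $A'_{\rm good}$. By Poincaré reducibility, $A_{\rm good}$ maps onto $A'_{\rm good}$. Thus $Z\subset x+B+A_{\rm good}$ for some $x$, and we may take $W=Z\cap(x+A_{\rm good})$. ∎

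**Remark 5.3.** The term $W$ cannot be omitted. The space $A_{\rm good}^{\rm an}$ is simply connected, so it lifts to $G^{\rm an}$, and the lift is algebraic by GAGA. Hence every subvariety of a translate of $A_{\rm good}$ is the image of an algebraic subvariety of $G$.
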